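\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\var}{var}

\title{Optimal Rates and a Sharp Imbalance Threshold for Linear Mixed-Effects Models with a Fixed or Growing Number of Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global maximum likelihood (ML) estimator in a Gaussian linear mixed-effects model with $m$ large clusters. Chang, Huang and Ing showed that, even for fixed $m$, an estimated variance is close to the mean square of the realized random effects. Their theorem needs independent random effects, asymptotically orthogonal covariates, and a dimension below the square root of the smallest cluster size. We allow an unstructured and possibly singular covariance matrix, correlated and cluster-level covariates, and any dimension of smaller order than the smallest cluster size, a range that cannot be enlarged. For fixed $m$, the approximation holds if and only if an explicit condition on the cluster sizes is met; otherwise the estimator can lose rank. In the setting of the earlier theorem, we improve all three convergence rates, each by a factor $m^{1/2}$ for balanced data, and show that the new rates are optimal. For fixed $m$ we also find the worst-case cost of correlation among the covariates. The results give chi-square confidence intervals whose validity, for independent random effects, does not depend on how $m$ behaves.
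\end{abstract}

\section{Introduction}

Linear mixed-effects models are a standard tool for grouped and longitudinal observations \cite{Harville,Laird}, and their covariance parameters are usually fitted by maximum likelihood (ML) or restricted ML. Most of the supporting theory lets the number of clusters $m$ diverge. Jiang~\cite{Jiang96}, Lyu and Welsh~\cite{Lyu}, and Jiang et al.~\cite{JWB} obtain normal limits when the cluster sizes may grow as well. Ekvall and Bottai~\cite{Ekvall} and Shedden and Ekvall~\cite{Shedden} construct confidence sets that remain valid near singular covariance matrices. These results rest on approximate normality of the score, which is unavailable for a variance carried by a fixed number of clusters.

The closest work to ours is that of Chang, Huang and Ing~\cite{CHI}, who also studied model selection in~\cite{CHI2}. They consider $N$ observations in clusters of sizes $n_1,\dots,n_m$, with $p$ fixed effects and $q$ independent random effects $b_{i,k}$ per cluster. The covariates of the random effects have squared norms of order $n_i^\ell$. Their Theorem~1 states that the ML estimators of the error variance $v_0^2$ and of the random-effects variances $\sigma_{k,0}^2$ satisfy
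\begin{equation}\label{old}
\begin{split}
\hat v^2&=v_0^2+O_p(N^{-1/2})+O_p\{(p+mq)/N\},\\
\hat\sigma_k^2&=\begin{cases}
m^{-1}\sum_i b_{i,k}^2+O_p\big(m^{-1}\sum_i n_i^{-\ell/2}\big)&\text{if }\sigma_{k,0}^2>0,\\
O_p(n_{\max}^{-\ell})&\text{if }\sigma_{k,0}^2=0.
\end{cases}
\end{split}
\end{equation}
This gives a chi-square confidence interval for fixed $m$. The theorem assumes that all covariates are asymptotically orthogonal, which excludes even a fixed intercept together with a random one. It also requires $p+q=O(n_{\min}^\tau)$ with $\tau<\ell/2$. Correlated random effects and general correlated covariates are posed as open problems in \cite[Section~5]{CHI}.

This article treats both problems, for all $p+q=o(n_{\min}^\ell)$. There are three main findings. First, the direct extension of \eqref{old} to correlated random effects is false: the global maximizer loses rank when one cluster is exponentially larger than the others. For fixed $m$ we find the necessary and sufficient condition that prevents this. Second, the three rates in \eqref{old} can be replaced by
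\[
\frac{p+m^{1/2}q}{N},\qquad \frac1m\Big(\sum_i n_i^{-\ell}\Big)^{1/2},\qquad \Big(\sum_i n_i^{2\ell}\Big)^{-1/2},
\]
and these are optimal. Third, correlated covariates multiply the second rate by at most $1+q^{1/2}\rho_k$, where $\rho_k$ is a canonical correlation. For every fixed $m$ we construct well-conditioned designs on which this factor is attained. The same designs show that the condition on $q$ is sharp.

Comparing the estimator with the realized effects, and the resulting chi-square pivot, are ideas from \cite{CHI}. Our proofs also use the classical fixed-point form of the likelihood equations \cite{Harville,Laird}, and the device of isolating one variance at a time from sparse Bayesian learning \cite{Tipping}. That method corresponds to $m=1$; see Yee and Atchad\'e~\cite{Yee} for its theory under orthogonal designs. Because the likelihood can have several modes \cite{Gross}, we locate its global maximizer by comparing likelihood values.

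Section~\ref{sec:model} sets out the model and the conditions. Section~\ref{sec:main} contains the results, and Section~\ref{sec:disc} discusses their limits. All proofs are in the supplementary material that follows the references.

\section{Linear Mixed-Effects Models}\label{sec:model}

The observations in cluster $i$ follow
\begin{equation}\label{model}
y_i=X_i\beta+Z_ib_i+\epsilon_i,\qquad b_i\sim N(0,\Sigma),\quad \epsilon_i\sim N(0,v^2I_{n_i});\qquad i=1,\dots,m,
\end{equation}
where $X_i$ is $n_i\times p$, $Z_i$ is $n_i\times q$, and all $b_i$ and $\epsilon_i$ are independent. Stacking gives $y,X,b,\epsilon$, and we put $Z=\diag(Z_1,\dots,Z_m)$ and $N=\sum_in_i$. The matrix $X$ has full column rank, and $P_X$ is the projection onto its column space. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and trace norms, and $\lambda_j(\cdot)$ for the $j$-th largest eigenvalue.

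Partition $\{1,\dots,q\}$ into blocks $\gamma$. Let $\cD$ be the set of positive semidefinite matrices $D$ that are block diagonal, with diagonal blocks $D_\gamma$. A single block gives the \emph{unstructured model}. Singleton blocks give the \emph{diagonal model} of \cite{CHI}; we write $k$ for $\{k\}$ and $\sigma_k^2$ for $\Sigma_{\{k\}}$. Set $\Sigma=v^2D$ and $H=I_N+Z(I_m\otimes D)Z'$. The ML estimator $(\hat v^2,\hat D)$ is any measurable global minimizer of
\begin{equation}\label{lik}
N\log v^2+\log\det H+v^{-2}\min_\beta\,(y-X\beta)'H^{-1}(y-X\beta)
\end{equation}
over $v^2>0$ and $D\in\cD$, and $\hat\Sigma=\hat v^2\hat D$. The true values are $v_0^2>0$ and $\Sigma_0\in\cD$, so the model may be overfitted. Everything except $v_0^2$ and a constant $\kappa\ge1$ may depend on $N$.

Some fixed effects may be confounded with random effects. To describe this, write $u_\gamma$ for the $m\times|\gamma|$ matrix whose $i$-th row is the $\gamma$-part of $u_i$, where $u=(u_1',\dots,u_m')'\in\R^{mq}$. Let $F_\gamma$ be an $m\times f_\gamma$ matrix of cluster-level covariates, of rank $f_\gamma\ge0$, and let
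\[
\cF=\{u:\col(u_\gamma)\subset\col(F_\gamma)\text{ for every }\gamma\},\qquad m_\gamma=m-f_\gamma .
\]
We impose the following conditions.
\begin{enumerate}
\item[(B0)] There are numbers $\nu_1\ge\dots\ge\nu_m>0$ with $\nu_i\le n_i$ and $p+q=o(\nu_m)$. Also $1\le\rank\Sigma_0\le\kappa$, and the nonzero eigenvalues of $\Sigma_0$ lie in $[\kappa^{-1},\kappa]$.
\item[(B1)] The eigenvalues of each $Z_i'Z_i/\nu_i$ lie in $[\kappa^{-1},\kappa]$.
\item[(B2)] For every block, $f_\gamma\le\kappa$ and $m_\gamma\ge1$. Moreover, $Z\cF\subset\col(X)$ and
\[
\|(I-P_X)Zu\|^2\ge\kappa^{-1}\min_{u^*\in\cF}\sum_i\nu_i\|u_i-u_i^*\|^2\qquad\text{for all }u\in\R^{mq}.
\]
\end{enumerate}
Typically $\nu_i=n_i$. Given (B1), the inequality in (B2) holds, for some $\kappa$, if $X$ consists of a basis of $Z\cF$ and further columns whose canonical correlations with $Z$ stay away from one. For instance, $X_i=Z_i$ is covered by taking $F_\gamma=1_m$.

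Choose an $m\times m_\gamma$ matrix $O_\gamma$ with orthonormal columns spanning $\col(F_\gamma)^\perp$ such that
\[
O_\gamma'\diag(\nu_1^{-1},\dots,\nu_m^{-1})O_\gamma=\diag(\nu_{\gamma,1}^{-1},\dots,\nu_{\gamma,m_\gamma}^{-1}),\qquad \nu_{\gamma,1}\ge\dots\ge\nu_{\gamma,m_\gamma}.
\]
Eigenvalue interlacing gives $\nu_j\ge\nu_{\gamma,j}\ge\nu_{j+f_\gamma}$, so $\nu_{\gamma,j}=\nu_j$ when $f_\gamma=0$. The \emph{realized covariance matrix} $S\in\cD$ has blocks
\begin{equation}\label{S}
S_\gamma=m^{-1}b_\gamma'O_\gamma O_\gamma'b_\gamma .
\end{equation}
Thus $mS_\gamma$ is Wishart with $m_\gamma$ degrees of freedom and scale $\Sigma_{0,\gamma}$. Its rank is almost surely $r_\gamma=\min(m_\gamma,\rank\Sigma_{0,\gamma})$. Call $\gamma$ \emph{active} if $r_\gamma\ge1$ and \emph{null} otherwise, and put
\[
r=\sum_\gamma r_\gamma,\qquad \varpi=\min_{\gamma\text{ active}}\ \sum_{j=r_\gamma}^{m_\gamma}\nu_{\gamma,j},\qquad s=\Big(\sum_{i=1}^m\nu_i^{-1}\Big)^{1/2}.
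\]
Two more conditions are used where stated.
\begin{enumerate}
\item[(B3)] $\log\nu_1=o(\varpi)$.
\item[(B4)] Every block satisfies $|\gamma|=1$ or $r_\gamma=|\gamma|$.
\end{enumerate}
In the diagonal model (B4) always holds, and so does (B3) if $\cF=\{0\}$. Finally, split the columns of $(I-P_X)Z$ into those belonging to $\gamma$ and the rest. Let $\rho_\gamma$ be the cosine of the smallest angle between the two spans, with $\rho_\gamma=0$ if there is only one block.

These conditions are weaker than (A0)--(A3) of \cite{CHI}, which we read with $n_{\min}\to\infty$ and with remainders uniform in their indices. There the columns $z_{i,k}$ of $Z_i$ have $\|z_{i,k}\|^2\asymp n_i^\ell$, distinct columns of $(X_i,Z_i)$ have cosine $o(n_i^{-\tau})$, and $p+q=O(n_{\min}^\tau)$ with $0\le2\tau<\ell\le1$. By Gershgorin's theorem, the normalized Gram matrix of $(X_i,Z_i)$ is $I+o(1)$ in operator norm. Since $P_X\le\diag(P_{X_1},\dots,P_{X_m})$, all of (B0)--(B4) hold with $\nu_i=n_i^\ell$ and $\cF=\{0\}$. The squared cosine between $z_{i,k}$ and the span of the other columns of $(X_i,Z_i)$ is $(p+q)\,o(n_{\min}^{-2\tau})=o(1/q)$. Hence $q\rho_k^2\to0$ under those conditions.

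\section{Asymptotic Properties}\label{sec:main}

All limits are as $N\to\infty$. Unless stated otherwise, $m$ may be fixed or may grow at any rate.

\subsection{Asymptotics under correct specification}

The first theorem covers every block structure, including singular $\Sigma_0$ and $m<q$.

\begin{thm}\label{T1}
Assume (B0)--(B2). Then $\hat v^2\xrightarrow{p}v_0^2$, and the following hold.
\begin{enumerate}
\item[(i)] Under (B3),
\[
\|\hat\Sigma-S\|_*=O_p\{(q/\nu_m)^{1/2}\}.
\]
If in addition $m$ and $q$ are bounded and $r<q$, then $\lambda_{r+1}(\hat\Sigma)=O_p(\nu_1^{-1})$.
\item[(ii)] For fixed $m$, $\|\hat\Sigma-S\|\xrightarrow{p}0$ if and only if (B3) holds.
\item[(iii)] If $\varpi=o(\log\nu_1)$, then $\lambda_r(\hat\Sigma)\xrightarrow{p}0$, although $1/\lambda_r(S)=O_p(1)$.
\end{enumerate}
\end{thm}

The threshold reflects a trade-off. Removing one dimension from $D$ lowers the log-determinant in \eqref{lik} by about $\sum_i\log\nu_i$, and it raises the quadratic form by an amount of order $\varpi$.

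\begin{exa}
Take $\nu_i=n_i$. In the unstructured model with $\cF=\{0\}$ and fixed $m$,
\[
\Big\|\hat\Sigma-\frac1m\sum_ib_ib_i'\Big\|\xrightarrow{p}0\quad\Longleftrightarrow\quad\log n_1=o(n_r),\qquad r=\min(m,\rank\Sigma_0).
\]
In the one-way random-intercept model with an unknown mean, $S=m^{-1}\sum_i(b_i-\bar b)^2$ and $\varpi=N-\sum_in_i^2/N\asymp N-n_1$. The condition is then $\log n_1=o(N-n_1)$. If instead $N-n_1=o(\log n_1)$, the global ML estimator tends to zero even when $m\to\infty$. This is compatible with \cite{Lyu}, which establishes the existence of a consistent root of the likelihood equations.
\end{exa}

The next theorem gives the refined rates.

\begin{thm}\label{T2}
Assume (B0)--(B4). There is a random variable $\mathcal X\sim\chi^2_{N-p}$ such that
\begin{equation}\label{rv}
\hat v^2=v_0^2\,\mathcal X/N+O_p(m^{1/2}q/N).
\end{equation}
For an active block $\gamma$,
\begin{equation}\label{ra}
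\|\hat\Sigma_\gamma-S_\gamma\|=O_p\{(1+q^{1/2}\rho_\gamma)\,s/m\}.
\end{equation}
For a null block $k$, we have $\hat\sigma_k^2=O_p\{(1+q\rho_k^2)/\nu_m\}$, and
\begin{equation}\label{rn}
\hat\sigma_k^2=O_p\Big\{\Big(\sum_j\nu_{k,j}^2\Big)^{-1/2}\Big\}\qquad\text{if }q\rho_k^2=O(1).
\end{equation}
In particular, $N^{1/2}(\hat v^2-v_0^2)\xrightarrow{d}N(0,2v_0^4)$ if $p+m^{1/2}q=o(N^{1/2})$.
\end{thm}

For bounded $q$, correlation among the covariates therefore has no effect on the rates. Under the conditions of \cite{CHI}, we have $q\rho_k^2\to0$, $p+m^{1/2}q=o(N^{1/2})$ and $s=o(m^{1/2})$. This gives the following improvement of \eqref{old}.

\begin{coro}\label{C1}
Under the assumptions of Theorem~1 of \cite{CHI},
\[
\hat\sigma_k^2=\begin{cases}
m^{-1}\sum_ib_{i,k}^2+O_p\big\{m^{-1}(\sum_in_i^{-\ell})^{1/2}\big\}&\text{if }\sigma_{k,0}^2>0,\\[2pt]
O_p\big\{(\sum_in_i^{2\ell})^{-1/2}\big\}&\text{if }\sigma_{k,0}^2=0,
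\end{cases}
\]
and $N^{1/2}(\hat v^2-v_0^2)\xrightarrow{d}N(0,2v_0^4)$. If $m\to\infty$ and $\sigma_{k,0}^2>0$, then $m^{1/2}(\hat\sigma_k^2-\sigma_{k,0}^2)\xrightarrow{d}N(0,2\sigma_{k,0}^4)$.
\end{coro}

The two normal limits were obtained in \cite{CHI} under the additional conditions $p+mq=o(N^{1/2})$ and $m=o(n_{\min}^\ell)$, respectively. Neither is needed. A single confidence interval also serves for both small and large $m$.

\begin{coro}\label{C2}
Assume (B0)--(B3), and either (B4) or $mq=o(\nu_m)$. Let $w$ be a unit vector supported in a block $\gamma$, with $w'\Sigma_0w$ bounded away from zero. Then
\[
\bigg(\frac{m\,w'\hat\Sigma w}{\chi^2_{m_\gamma,1-\alpha/2}},\ \frac{m\,w'\hat\Sigma w}{\chi^2_{m_\gamma,\alpha/2}}\bigg)
\]
contains $w'\Sigma_0w$ with probability tending to $1-\alpha$. Here $\chi^2_{j,a}$ is the $a$-quantile of $\chi^2_j$.
\end{coro}

The condition $mq=o(\nu_m)$ is automatic for fixed $m$. When each random effect has a fixed counterpart, the degrees of freedom are $m-1$.

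\subsection{Optimality of the rates}

The first result shows that the three improved rates are sharp.

\begin{thm}\label{T3}
Consider the diagonal model under (B0)--(B2) with $\cF=\{0\}$.
\begin{enumerate}
\item[(i)] For active $k$, no statistic equals $m^{-1}\sum_ib_{i,k}^2+o_p(s/m)$, even if it may use the true parameters.
\item[(ii)] If $X'Z=0$ and $Z_i'Z_i=\nu_iI_q$, then $\hat\sigma_k^2$ is not $o_p\{(\sum_i\nu_i^2)^{-1/2}\}$ for null $k$.
\item[(iii)] If, further, $\nu_1=\nu_m$ and $q\to\infty$, then
\[
N\hat v^2/v_0^2=\mathcal X-q\,\E(\chi^2_m-m)_+\{1+o_p(1)\},\qquad \E(\chi^2_m-m)_+\asymp m^{1/2}.
\]
In this case the normal limit in Theorem~\ref{T2} holds only if $p+m^{1/2}q=o(N^{1/2})$.
\end{enumerate}
\end{thm}

The second result shows that the dependence on $q$ cannot be removed.

\begin{thm}\label{T4}
Fix $m$, and consider the diagonal model with $p=0$, $n_i=\nu_i=n$, $v_0^2=1$ and $\Sigma_0=\diag(1,0,\dots,0)$. There are constants $\kappa,c_0>0$ with the following property. For all sequences $q\le c_0n$ and $\rho\in(0,1/2]$ with $q\rho^2\to\infty$, there are designs satisfying (B1), (B2) and $\rho_1\le\rho$ for which
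\[
\hat\sigma_1^2-\frac1m\sum_ib_{i,1}^2\ \text{ is not }\ o_p\{\rho(q/n)^{1/2}\},\qquad\text{and}\qquad P(\hat\sigma_2^2\ge c_0q/n)\to1 .
\]
\end{thm}

Thus, for fixed $m$ and balanced data, \eqref{ra} is sharp at every level of correlation, and the rate for $\|\hat\Sigma-S\|_*$ in Theorem~\ref{T1} is attained. Taking $q\asymp n$ and $\rho=1/2$ shows that $q=o(\nu_m)$ cannot be weakened. The loss is specific to ML: in these designs, least squares recovers each $b_{i,1}$ with error $O_p(n^{-1/2})$.

\subsection{Asymptotics under misspecification}

Now let $y=\mu+\epsilon$, where $\mu$ is any random vector independent of $\epsilon\sim N(0,v_0^2I_N)$. It may contain omitted fixed and random effects. Regress $\mu$ on the fitted design $(X,Z)$ by least squares. Let $b^*$ be a coefficient vector of $Z$, let $N\Delta$ be the residual sum of squares, and define $S^*$ by \eqref{S} with $b^*$ in place of $b$.

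\begin{thm}\label{T5}
Suppose the fitted design satisfies (B1), (B2) and the first sentence of (B0). If $\Delta+\tr S^*=O_p(1)$ and $\delta_N=q\sum_i\log\nu_i/(m\nu_m)\to0$, then
\[
\hat v^2=v_0^2+\Delta+o_p(1),\qquad\|\hat\Sigma-S^*\|_*=O_p(\delta_N^{1/2}).
\]
\end{thm}

This extends the misspecified limits in Lemma~1 of \cite{CHI}, which concerns one cluster and two covariates of each kind.

\section{Discussion}\label{sec:disc}

For fixed $m$ and well-conditioned designs, Theorems~\ref{T1} and~\ref{T4} determine how much imbalance and how many random effects the approximation $\hat\Sigma\approx S$ can tolerate. Theorems~\ref{T2} and~\ref{T3} give the optimal form of \eqref{old} for every sequence $m$.

Some questions remain when $m\to\infty$. For a singular block of size at least two, we prove only the rate in Theorem~\ref{T1}. The boundary case $\log\nu_1\asymp\varpi$ is decided only for fixed $m$. The constant $\kappa$ in Theorem~\ref{T4} may depend on $m$, so we do not claim that the factor $1+q^{1/2}\rho_\gamma$ is sharp when $m$ and $q\rho_\gamma^2$ both diverge. Our proofs also use normality throughout.

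\section*{Supplementary Material}

Appendix~\ref{appA} introduces notation and states five lemmas. The results of Section~\ref{sec:main} are derived from them in Appendix~\ref{appB}, and the lemmas are proved in Appendix~\ref{appC}.

\appendix
\section{Auxiliary Lemmas}\label{appA}

By equivariance we take $\beta=0$ and $v_0^2=1$, enlarging $\kappa$ if necessary, and write $D_0=\Sigma_0$. Symmetric matrices are compared in the Loewner order. The symbols $\lesssim$ and $\asymp$ hide constants independent of $N$, and $N$ is taken large.

Let $M=\sum_\gamma m_\gamma|\gamma|\le mq$. Define the $mq\times M$ matrix $O$ by letting $O'u$ list the rows of all the matrices $O_\gamma'u_\gamma$. A vector $x\in\R^M$ thus has components $x_{\gamma,j}\in\R^{|\gamma|}$, $j\le m_\gamma$. The columns of $O$ form an orthonormal basis of $\cF^\perp$. Put
\begin{gather*}
\Theta=\Theta_D=\bigoplus_\gamma I_{m_\gamma}\otimes D_\gamma,\qquad \sN=\bigoplus_\gamma\diag_j(\nu_{\gamma,j})\otimes I_{|\gamma|},\\
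\bar Z=(I-P_X)ZO,\qquad C=\bar Z'\bar Z,\qquad x=C^{-1}\bar Z'y,\qquad R=\|(I-P_X)y-\bar Zx\|^2 .
\end{gather*}
Then $(I_m\otimes D)O=O\Theta$ and $(I-P_X)Z=\bar ZO'$. Hence $x=c+e$, where
\[
c=O'b\sim N(0,\Theta_0),\qquad e\sim N(0,C^{-1}),\qquad R\sim\chi^2_{N-p-M}
\]
are independent. A subscript $0$ indicates evaluation at $D_0$. Define also
\begin{gather*}
K_D=(\Theta+C^{-1})^{-1},\qquad T(D)=x'K_Dx,\qquad \tilde c=\Theta_{\hat D}K_{\hat D}x,\\
L(D)=\log\det H,\qquad L_C(D)=\log\det(I+\Theta C),\qquad \ell_N=\sum_i\log\nu_i,\\
U_D=\Theta-\Theta K_D\Theta=C^{-1}K_D\Theta=C^{-1}-C^{-1}K_DC^{-1},\\
V_i(D)=D-D\{D+(Z_i'Z_i)^{-1}\}^{-1}D.
\end{gather*}
We have $0\le U_D\le C^{-1}$. Condition (B1) gives $0\le V_i(D)\le\kappa\nu_i^{-1}I$ and
\begin{equation}\label{Lb}
\sum_{i,j}\log\{1+\nu_i\lambda_j(D)/\kappa\}\le L(D)\le\sum_{i,j}\log\{1+\kappa\nu_i\lambda_j(D)\}.
\end{equation}
For $w$ supported in a block $\gamma$, let $E_w$ be the $M\times m_\gamma$ matrix with $E_w'x=(w'x_{\gamma,j})_j$.

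\begin{lem}\label{L1}
Assume (B1), (B2) and $R>0$.
\begin{enumerate}
\item[(i)] We have $\kappa^{-1}\sN\le C\le\kappa\sN$. The criterion \eqref{lik} equals $N\log v^2+L(D)+\{R+T(D)\}/v^2$ and has a minimizer. Moreover,
\begin{equation}\label{ridge}
T(D)=\min_{u\in\col\Theta}\{(x-u)'C(x-u)+u'\Theta^+u\},
\end{equation}
with the minimum at $u=\Theta K_Dx$.
\item[(ii)] For every block,
\begin{equation}\label{EM}
m\hat\Sigma_\gamma=\sum_j\tilde c_{\gamma,j}\tilde c_{\gamma,j}'+\hat v^2\sum_i\{V_i(\hat D)\}_\gamma .
\end{equation}
\item[(iii)] We have $N\hat v^2=R+T(\hat D)$ and, for every $D\in\cD$,
\begin{gather}
L(\hat D)+T(\hat D)/\hat v^2\le L(D)+T(D)/\hat v^2,\label{basic}\\
R\le N\hat v^2\le\{R+T(D)\}\exp\{L(D)/N\}.\label{vb}
\end{gather}
\item[(iv)] The function $L-L_C$ is nondecreasing on $\cD$. For a unit vector $w$ supported in $\gamma$, its derivative in the direction $Dww'D$ is $f_\gamma w'Dw+\Delta_w(D)$, where
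\[
\Delta_w(D)=\tr(E_w'U_DE_w)-\sum_iw'V_i(D)w .
\]
Under (B0), $\Delta_w(D)=o(s)$ uniformly in $D$ and $w$.
\end{enumerate}
\end{lem}

For a standard normal vector $g$ and a square matrix $A$, write $\xi(A)=g'Ag-\tr A$. Let $\cH_F(\varepsilon)$ and $\cH_{op}(\varepsilon)$ be the logarithms of the $\varepsilon$-covering numbers of a bounded family $\mathcal A$ of matrices in the Frobenius and operator norms. The Hanson--Wright inequality \cite{RV} and chaining for mixed tails \cite[Theorem~3.5]{Dirksen} give, with a universal constant,
\begin{equation}\label{chain}
\Big\|\sup_{A\in\mathcal A}|\xi(A)|\Big\|_{L^4}\lesssim\sup_{A\in\mathcal A}\|A\|_F+\int_0^\infty\cH_F(\varepsilon)^{1/2}\,d\varepsilon+\int_0^\infty\cH_{op}(\varepsilon)\,d\varepsilon .
\end{equation}
For $d\ge1$, call a family of matrices \emph{$d$-tame} if its members have operator norm $\lesssim1$ and $\cH_{op}(\varepsilon)\lesssim d\log(2+1/\varepsilon)$. Sums, products, transposes and uniformly bounded inverses of $d$-tame families are again $d$-tame.

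\begin{lem}\label{L2}
If $G$ is a deterministic matrix and $B_1,B_2$ range over $d$-tame families, then
\[
\big\|\sup|\xi(GB_1)|\big\|_{L^4}\lesssim d^{1/2}\|G\|_F,\qquad
\big\|\sup|\xi(B_2GB_1)|\big\|_{L^4}\lesssim d\,\|G\|_F .
\]
\end{lem}

The next two lemmas assume (B0)--(B4). For a constant $\kappa_1\ge\kappa$, let
\[
\cT=\{D\in\cD:\kappa_1^{-1}I\le D_\gamma\le\kappa_1I\text{ for all active }\gamma\}.
\]
Implied constants may depend on $\kappa_1$. Write $\theta_k=D_k$ for null $k$. Let $\Lambda_D$ be the diagonal matrix with entry $1$ at each active coordinate and $\theta_k+\nu_{k,j}^{-1}$ at each null coordinate $(k,j)$. Put
\begin{gather*}
W=\Theta_0+C^{-1},\qquad g=W^{-1/2}x\sim N(0,I_M),\qquad A_D=I-W^{1/2}K_DW^{1/2},\\
a_D=\Lambda_D^{-1/2}(\Theta-\Theta_0)\Lambda_D^{-1/2},\qquad \psi(D)=\|a_D\|_F^2+\sum_{k\text{ null}}\log(1+\nu_{k,1}\theta_k),\\
\cK(D)=-\log\det(I-A_D)-\tr A_D .
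\end{gather*}
Note that $T(D_0)-T(D)=g'A_Dg$ and $L_C(D)-L_C(D_0)=-\log\det(I-A_D)$. The following lemma takes the place of orthogonality: it compares $A_D$ with the explicit block-diagonal matrix $a_D$.

\begin{lem}\label{L3}
For $D,D^*\in\cT$, the following hold.
\begin{enumerate}
\item[(i)] $\|A_D-A_{D^*}\|\asymp\|a_D-a_{D^*}\|$, and likewise in the Frobenius norm. In particular, $\|A_D\|\lesssim1$ and $\|A_D\|_F\asymp\|a_D\|_F$.
\item[(ii)] $\psi(D)\lesssim q+\cK(D)$.
\item[(iii)] For $t\ge q$, the family $\{A_D:D\in\cT,\ \psi(D)\le t\}$ satisfies
\[
\cH_F(\varepsilon)\lesssim q\log(2+t^{1/2}/\varepsilon),\qquad \cH_{op}(\varepsilon)\lesssim q\log\{2+t/(q\varepsilon)\}.
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{L4}
For every $\varepsilon>0$ there are $\kappa_1,\kappa_2$ such that $\cT^*=\{D\in\cT:\psi(D)\le\kappa_2q\}$ contains $\hat D$ with probability at least $1-\varepsilon$ for large $N$. Moreover, $T(D_0)-T(\hat D)=O_p(m^{1/2}q)$.
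\end{lem}

The last lemma gives a small design in which adding a mean to pure noise increases the expected maximized log-likelihood.

\begin{lem}\label{L5}
Fix $m$. There are integers $d,h$, vectors $\zeta_1,\dots,\zeta_h,\mu\in\R^{1+d}$ and numbers $\varepsilon,\eta,\delta\in(0,1/2]$ with the following property. In $\R^{1+d}\oplus\R^{m\times h}$, let $\{\mathsf e_{i,k}\}$ be the standard basis of the second summand. Put $\zeta_{1,k}=\zeta_k+\varepsilon\mathsf e_{1,k}$ and $\zeta_{i,k}=\varepsilon\mathsf e_{i,k}$ for $i\ge2$, and define
\[
H_\vartheta=I+\sum_{i,k}\vartheta_k\zeta_{i,k}\zeta_{i,k}',\qquad
\varphi(z,v^2)=\min_{\vartheta\in[0,\infty)^h}\{\log\det H_\vartheta+z'H_\vartheta^{-1}z/v^2\}.
\]
Then, for a standard normal vector $g$ in this space,
\[
\E\inf_{|t|\le\eta,\,|v^2-1|\le\eta}\varphi(g+t\mu,v^2)\ \ge\ \E\sup_{|v^2-1|\le\eta}\varphi(g+\mu,v^2)+3\delta^2 .
\]
\end{lem}

\section{Theoretical Proofs}\label{appB}

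\subsection{Proof of Theorem \ref{T1}}

We have $R/N\xrightarrow{p}1$ and $\mathcal X:=R+T(D_0)\sim\chi^2_{N-p}$. Also $L(D_0)\lesssim\ell_N=o(N)$. Thus \eqref{vb} gives $\hat v^2\xrightarrow{p}1$.

For an active block, let
\[
\chi_\gamma=\min_{r_\gamma\le J\le m_\gamma}J^{-1}\lambda_{r_\gamma}\Big(\sum_{j\le J}c_{\gamma,j}c_{\gamma,j}'\Big).
\]
This is stochastically at least $\kappa^{-1}$ times the corresponding infimum over all $J\ge r_\gamma$ for standard normal vectors of dimension $\rank\Sigma_{0,\gamma}$. That infimum is almost surely positive by the strong law, and it has only finitely many possible distributions. Hence $1/\chi_\gamma=O_p(1)$. Since $m_\gamma\asymp m$, it follows that $1/\lambda_r(S)=O_p(1)$.

We first prove (i). The main step is to show that $t:=T(\hat D)+mq$ is $O_p(mq)$. Taking $u=c$ in \eqref{ridge} gives $T(S)\le e'Ce+mr$. Since $S$ has rank $r$ and $\|S\|=O_p(1)$, inequalities \eqref{Lb} and \eqref{basic} yield
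\begin{equation}\label{comp}
L(\hat D)+T(\hat D)/\hat v^2\le r\ell_N+O_p(mq).
\end{equation}
For active $\gamma$, put $l_\gamma=\lambda_{r_\gamma}(\hat D_\gamma)$ and
\[
\omega_{\gamma,0}=\frac1{l_\gamma+\kappa/\nu_1},\qquad \omega_{\gamma,j}=\frac1{l_\gamma+\kappa/\nu_{\gamma,j}},\qquad \Omega_\gamma=\sum_{j\ge r_\gamma}\omega_{\gamma,j}.
\]
By \eqref{Lb}, $L(\hat D)\ge r\ell_N-\sum_\gamma r_\gamma\sum_i\log\{\kappa/(l_\gamma+\kappa/\nu_i)\}$. For $i\ge r_\gamma+f_\gamma$, use $\nu_i\le\nu_{\gamma,i-f_\gamma}$ and $\log_+z\le z^{1/2}$. There are at most $2\kappa$ other indices. So \eqref{comp} implies
\begin{equation}\label{up}
t\le O_p(1)\Big[mq+\sum_{\gamma\text{ active}}\{\log_+\omega_{\gamma,0}+(m\Omega_\gamma)^{1/2}\}\Big].
\end{equation}
If $l_\gamma\ge\kappa/\nu_{\gamma,r_\gamma}$, then $\omega_{\gamma,0}\le2\Omega_\gamma$. Otherwise $\Omega_\gamma\ge\varpi/(2\kappa)$, while $\log_+\omega_{\gamma,0}\le\log\nu_1$. In both cases (B3) gives
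\begin{equation}\label{dich}
\log_+\omega_{\gamma,0}\le(2\Omega_\gamma)^{1/2}+o(\Omega_\gamma).
\end{equation}

It remains to bound $\Omega_\gamma$ by $t$. The eigenvectors of $\hat D_\gamma$ with eigenvalue at most $l_\gamma$ span a space of codimension less than $r_\gamma$. This space contains a unit vector $w$ in the span of $c_{\gamma,1},\dots,c_{\gamma,r_\gamma}$. Almost surely that span contains every $c_{\gamma,j}$, so $\sum_{j\le J}(w'c_{\gamma,j})^2\ge\chi_\gamma J$ for $r_\gamma\le J\le m_\gamma$. The weights $\omega_{\gamma,j}$ are nonincreasing in $j$, and $K_D\ge(\Theta+\kappa\sN^{-1})^{-1}$. Summation by parts therefore gives
\[
\chi_\gamma\Omega_\gamma\le\sum_{j\ge1}\omega_{\gamma,j}(w'c_{\gamma,j})^2\le c'K_{\hat D}c\le2T(\hat D)+2e'Ce .
\]
Thus $\Omega_\gamma=O_p(t)$. By \eqref{up} and \eqref{dich}, $t\le O_p\{mq+(mt)^{1/2}\}+o_p(t)$, which proves $t=O_p(mq)$.

By Lemma~\ref{L1}(i) and \eqref{EM},
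\begin{equation}\label{fin}
\begin{split}
\|\tilde c-c\|^2&\le2\kappa\nu_m^{-1}\{T(\hat D)+e'Ce\},\\
\|\hat\Sigma-S\|_*&\le m^{-1}(2\|c\|\,\|\tilde c-c\|+\|\tilde c-c\|^2)+\kappa\hat v^2q/\nu_m .
\end{split}
\end{equation}
Since $\|c\|^2=O_p(m)$, the first assertion of (i) follows. In particular $1/\lambda_r(\hat D)=O_p(1)$. For bounded $m$ and $q$, \eqref{Lb} and \eqref{comp} then give $\log\{1+\nu_1\lambda_{r+1}(\hat D)/\kappa\}=O_p(1)$. This completes (i).

We next prove (ii) and (iii). Let $\gamma$ attain the minimum defining $\varpi$. Obtain $u$ from $c$ by setting $c_{\gamma,j}$ to zero for $j\ge r_\gamma$. Obtain $D^*$ from $S$ by replacing $S_\gamma$ with $m^{-1}\sum_{j<r_\gamma}c_{\gamma,j}c_{\gamma,j}'$. Then $D^*$ has rank $r-1$, and
\[
L(D^*)\le(r-1)\ell_N+O_p(m),\qquad T(D^*)\le2\kappa\varpi Q+O_p(mq),
\]
where $Q=\varpi^{-1}\sum_{j\ge r_\gamma}\nu_{\gamma,j}\|c_{\gamma,j}\|^2=O_p(1)$. Also $mq=o(\varpi)$, because $\varpi\gtrsim m\nu_m$. Fix $\delta>0$. On the event $\{\lambda_r(\hat D)\ge\delta\}$ we have $L(\hat D)\ge r\ell_N-O(m)$, so \eqref{basic} forces
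\begin{equation}\label{nec}
\log\nu_1\le\ell_N\le\varpi\{2\kappa Q+o_p(1)\}.
\end{equation}
This proves (iii).

Suppose that $m$ is fixed and (B3) fails. Along a subsequence, $\log\nu_1\ge a\varpi$ for some $a>0$. Since $Q\le\|c\|^2$, the probability that $Q\le a/(4\kappa)$ is at least a constant $\pi_0>0$. By \eqref{nec}, $\liminf P\{\lambda_r(\hat D)<\delta\}\ge\pi_0$ along the subsequence, for every $\delta>0$. As $1/\lambda_r(S)=O_p(1)$, this rules out $\|\hat\Sigma-S\|\xrightarrow{p}0$. Together with (i), it proves (ii).\qed

\subsection{Proof of Theorem \ref{T2}}

Since $N\hat v^2=\mathcal X-\{T(D_0)-T(\hat D)\}$, Lemma~\ref{L4} gives \eqref{rv} and the normal limit. Using $N\ge m\nu_m$, we also obtain
\begin{equation}\label{vs}
\hat v^2-1=o_p(m^{-1/2}).
\end{equation}
From now on we may work on the event $\hat D\in\cT^*$, with constants depending on $\kappa_1,\kappa_2$. By Lemma~\ref{L3}, the family $\{A_D:D\in\cT^*\}$ is $q$-tame and satisfies $\|A_D\|_F\lesssim q^{1/2}$.

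For an $M\times M$ matrix, let a subscript $\gamma$ denote the principal submatrix belonging to $\gamma$. By the definition of $\rho_\gamma$,
\begin{equation}\label{schur}
\{(C^{-1})_\gamma\}^{-1}\ge(1-\rho_\gamma^2)C_\gamma,
\end{equation}
and the constant is the best possible. Lemma~\ref{L1}(i) therefore gives $1-\rho_\gamma^2\ge\kappa^{-2}$.

\medskip\noindent\emph{Active blocks.}
These have bounded size, so by polarization it suffices to treat $w'(\hat\Sigma-S)w$ for a deterministic unit vector $w$ supported in $\gamma$. Write $E=E_w$. Since $E'C^{-1}E\le\kappa\diag_j(\nu_{\gamma,j}^{-1})$,
\begin{equation}\label{EC}
\tr(E'C^{-1}E)\lesssim s^2,\qquad\|E'C^{-1}E\|_F\lesssim s\nu_m^{-1/2},\qquad\|E'C^{-1}E\|\lesssim\nu_m^{-1}.
\end{equation}
By \eqref{EM}, \eqref{vs}, Lemma~\ref{L1}(iv) and $s^2\le m/\nu_m$,
\[
m\,w'(\hat\Sigma-S)w=\Psi(\hat D)+o_p(s),\qquad \Psi(D)=\|E'\Theta K_Dx\|^2+\tr(E'U_DE)-\|E'c\|^2 .
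\]

First consider the mean of $\Psi(D)$ for a deterministic $D\in\cT^*$. Write $K=K_D$ and $\Xi=\Theta-\Theta_0$. The identities $W=K^{-1}-\Xi$ and $\Theta K=I-C^{-1}K$ give
\[
\E\Psi(D)=\tr\{E'(\Xi-\Theta K\Xi K\Theta)E\}=2\tr(E'C^{-1}K\Xi E)-\tr(E'C^{-1}K\Xi KC^{-1}E).
\]
We have $\Xi E=\Theta E_{w^*}$, where $w^*=D_\gamma^{-1}(D_\gamma-D_{0,\gamma})w$ has norm $\lesssim(q/m)^{1/2}$. The first trace is thus $\tr(E'U_DE_{w^*})=O\{s^2(q/m)^{1/2}\}$. Since $C^{-1}KC^{-1}\le C^{-1}$ and $K\asymp\Lambda_D^{-1}$, the second is bounded in absolute value by
\[
\|E'C^{-1}E\|_F\,\|K^{1/2}\Xi K^{1/2}\|_F\lesssim s\nu_m^{-1/2}\|a_D\|_F .
\]
Both are $O\{s(q/\nu_m)^{1/2}\}=o(s)$, uniformly on $\cT^*$.

Next consider the fluctuation. Put $\Phi=W^{-1/2}\Theta_0E$ and $\Gamma=W^{-1/2}C^{-1}E$. Then $\|\Phi\|\lesssim1$ and $E'\Theta K_Dx=\Phi'g+\Gamma'A_Dg$. The vector $\eta=E'c-\Phi'g$ is $N(0,E'U_0E)$ and independent of $g$. By \eqref{EC},
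\[
\Psi(D_0)=-2\eta'\Phi'g-(\|\eta\|^2-\E\|\eta\|^2)=O_p(s).
\]
Moreover,
\[
\Psi(D)-\E\Psi(D)-\Psi(D_0)=2\xi(\Phi\Gamma'A_D)+\xi(A_D\Gamma\Gamma'A_D).
\]
By Lemma~\ref{L2}, the supremum of the absolute value of this over $\cT^*$ is $O_p\{(q^{1/2}+q\|\Gamma\|)\|\Gamma\|_F\}$. Now $\Gamma'\Gamma=E'(C^{-1}-U_0)E$, so $q\|\Gamma\|=o(q^{1/2})$. To bound $\|\Gamma\|_F$, note that $U_0=\var(c\mid x)$. Conditioning also on the other blocks of $c$ can only reduce this variance, so
\[
(U_0)_\gamma\ge\{(\Theta_0)_\gamma^{-1}+C_\gamma\}^{-1}\ge\{1-O(\nu_m^{-1})\}(C_\gamma)^{-1}.
\]
Together with \eqref{schur}, this gives $\|\Gamma\|_F^2\lesssim(\rho_\gamma^2+\nu_m^{-1})s^2$. Hence $\Psi(\hat D)=O_p\{(1+q^{1/2}\rho_\gamma)s\}$, which proves \eqref{ra}.

\medskip\noindent\emph{Null blocks.}
Let $E$ now select the coordinates $(k,j)$, $j\le m_k$. Take $D^-\in\cT^*$ with $k$-th diagonal entry zero, and let $D$ be obtained by raising this entry to $\theta>0$. Put
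\[
A=A_{D^-},\qquad P=E'K_{D^-}E,\qquad P_0=E'K_0E,\qquad Y=W^{-1/2}EP_0^{-1/2}.
\]
Then $P\asymp P_0\asymp\diag_j(\nu_{k,j})$ and $Y'Y=I$.

Let $\mathcal V$ be spanned by the columns of $W^{-1/2}$ outside block $k$, and let $\Gamma$ now denote the projection of $Y$ onto $\mathcal V$. The Schur complement formula, \eqref{schur} and $P_0\le C_k$ give
\[
I-\Gamma'\Gamma=P_0^{-1/2}(E'C^{-1}E)^{-1}P_0^{-1/2}\ge(1-\rho_k^2)I .
\]
Thus $\|\Gamma\|\le\rho_k$. The symmetric matrix $A=W^{-1/2}(\Theta_{D^-}-\Theta_0)K_{D^-}W^{1/2}$ has range in $\mathcal V$, so $AY=A\Gamma$. Consequently,
\begin{equation}\label{nullid}
P_0^{-1/2}E'K_{D^-}x=(Y-A\Gamma)'g,\qquad P_0^{-1/2}PP_0^{-1/2}=I-\Gamma'A\Gamma .
\end{equation}
The Woodbury identity gives $E'\Theta K_Dx=(\theta^{-1}I+P)^{-1}E'K_{D^-}x$. By \eqref{nullid}, its squared norm is $\lesssim\nu_m^{-1}(\|Y'g\|^2+\rho_k^2\|g\|^2)$. With \eqref{EM}, this proves $\hat\sigma_k^2=O_p\{(1+q\rho_k^2)/\nu_m\}$.

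Assume now that $q\rho_k^2=O(1)$. Put
\[
J_\theta=\theta P_0(I+\theta P_0)^{-1},\qquad J=P_0^{1/2}(\theta^{-1}I+P)^{-1}P_0^{1/2},\qquad G=(Y-A\Gamma)J(Y-A\Gamma)' .
\]
The Woodbury identity and Lemma~\ref{L1}(iv) give
\begin{equation}\label{one}
T(D^-)-T(D)=g'Gg,\qquad L(D)-L(D^-)\ge\log\det(I+\theta P).
\end{equation}
We have $J\asymp J_\theta$. Since $(Y-A\Gamma)'(Y-A\Gamma)=I-\Gamma'A\Gamma-\Gamma'(A-A^2)\Gamma$,
\begin{equation}\label{trG}
\big|\tr G-\tr\{\theta P(I+\theta P)^{-1}\}\big|\lesssim\rho_k^2q^{1/2}\|J_\theta\|_F\lesssim\|J_\theta\|_F .
\end{equation}
From $J^{-1}=J_\theta^{-1}-\Gamma'A\Gamma$ we get $J=J_\theta+J_\theta\Gamma'A\Gamma J$, and hence
\[
G=YJ_\theta Y'-YJ_\theta\Gamma'A-A\Gamma J_\theta Y'+A\Gamma J_\theta\Gamma'A+(Y-A\Gamma)J_\theta\Gamma'A\Gamma J(Y-A\Gamma)' .
\]

Let $\bar\nu=(\sum_j\nu_{k,j}^2)^{1/2}$ and $t_l=2^l/\bar\nu$ for $l=0,1,\dots$. For $\theta\in[t_l,2t_l]$, the matrices $J_{t_l}^{-1}J_\theta$ are bounded and Lipschitz in $\theta/t_l$, so they form a $1$-tame family. The matrices $J=(I-J_\theta\Gamma'A\Gamma)^{-1}J_\theta$ form a $q$-tame family, because the inverse equals the bounded matrix $I+J\Gamma'A\Gamma$. Apply Lemma~\ref{L2} to the five terms of $G$, using its first inequality for the first three. Uniformly in $l$,
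\[
\Big\|\sup_{D^-,\ \theta\in[t_l,2t_l]}|\xi(G)|\Big\|_{L^4}\lesssim(1+q^{1/2}\rho_k+q\rho_k^2)\|J_{t_l}\|_F\lesssim\|J_{t_l}\|_F .
\]
Since $\sum_l(l+1)^{-4/3}<\infty$, it follows that
\begin{equation}\label{xiG}
|\xi(G)|\le O_p(1)\,(l+1)^{1/3}\|J_\theta\|_F
\end{equation}
simultaneously for all $l$, $D^-$ and $\theta\in[t_l,2t_l]$.

Take $D=\hat D$. If $\theta<t_0$ there is nothing to prove, so let $\theta\in[t_l,2t_l]$. Set
\[
\mathcal E=\log\det(I+\theta P)-\tr\{\theta P(I+\theta P)^{-1}\}.
\]
The ordered eigenvalues of $P$ are comparable to the $\nu_{k,j}$. Hence $\|J_\theta\|_F^2\lesssim\mathcal E$ and $\log(1+\theta\nu_{k,1})\lesssim1+\mathcal E$. Also $2^l\le\theta\bar\nu\lesssim\|J_\theta\|_F(1+\theta\nu_{k,1})$, so $l\lesssim1+\mathcal E$. Compare $\hat D$ with $D^-$ in \eqref{basic}, and use \eqref{one}--\eqref{xiG} and \eqref{vs}. This gives
\[
\hat v^2\mathcal E\le O_p(1)\{m^{1/2}|\hat v^2-1|+(l+1)^{1/3}\}\|J_\theta\|_F\le O_p(1)(1+\mathcal E)^{5/6}.
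\]
Therefore $\mathcal E=O_p(1)$ and $l=O_p(1)$, which proves \eqref{rn}.\qed

\subsection{Proof of Corollary \ref{C2}}

The variable $m\,w'Sw/w'\Sigma_0w$ is exactly $\chi^2_{m_\gamma}$. We have $m\,w'(\hat\Sigma-S)w=o_p(m^{1/2})$, by Theorem~\ref{T1} if $mq=o(\nu_m)$, and by \eqref{ra} and $qs^2=o(m)$ under (B4). Finally, $\sup_{j\ge1}\sup_tP(|\chi^2_j-t|\le\varepsilon j^{1/2})\to0$ as $\varepsilon\to0$, by continuity for each $j$ and the central limit theorem for large $j$.\qed

\subsection{Proof of Theorem \ref{T3}}

For (i), condition on $y$ and on all $b_{i,l}$ with $l\ne k$. Then $b_{i,k}=\mu_i+\eta_i$, where the $\eta_i$ are independent $N(0,\varsigma_i)$ with $\varsigma_i=(\sigma_{k,0}^{-2}+\|z_{i,k}\|^2)^{-1}\asymp\nu_i^{-1}$. Unconditionally, the $\mu_i$ are independent $N(0,\sigma_{k,0}^2-\varsigma_i)$. Thus
\[
\sum_ib_{i,k}^2=\sum_i(\mu_i^2+\varsigma_i)+2\sum_i\mu_i\eta_i+o_p(s).
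\]
The first term, like any statistic, is constant under the conditioning. The second is conditionally normal with variance $4\sum_i\mu_i^2\varsigma_i$. By the Paley--Zygmund inequality, this variance is $\gtrsim s^2$ with probability bounded away from zero. This proves (i).

For (ii), put $g_i=\nu_i^{1/2}x_{k,i}$, which are independent standard normal, and $\bar\nu^2=\sum_i\nu_i^2$. The criterion separates, and $\hat\theta_k$ minimizes $\sum_i[\log(1+\theta\nu_i)+g_i^2/\{\hat v^2(1+\theta\nu_i)\}]$. Its derivative at $\hat\theta_k$ is nonnegative. Using $(1+z)^{-2}\ge1-2z$ and \eqref{vs}, we get
\[
2\hat\theta_k\sum_i\nu_i^2g_i^2\ge\sum_i\nu_i(g_i^2-\hat v^2)=\sum_i\nu_i(g_i^2-1)+o_p(\bar\nu).
\]
The variable $\bar\nu^{-1}\sum_i\nu_i(g_i^2-1)$ has mean zero, variance two and bounded fourth moment. Its positive part therefore has mean $\asymp1$ and exceeds a positive constant with probability bounded away from zero. Since $\sum_i\nu_i^2g_i^2=O_p(\bar\nu^2)$, part (ii) follows. The same observation gives $\E(\chi^2_m-m)_+\asymp m^{1/2}$.

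For (iii), explicit minimization gives $T(\hat D)=\sum_k\min(\nu_1\sum_ix_{k,i}^2,\ m\hat v^2)$. A null block thus contributes $(Q_k-m\hat v^2)_+$ to $T(D_0)-T(\hat D)$, where the $Q_k$ are independent $\chi^2_m$. The active blocks contribute $O_p(m^{1/2})$. The expansion follows from \eqref{vs} and Chebyshev's inequality. Since $\mathcal X=N-p+O_p(N^{1/2})$, both sources of bias are negative, which gives the last assertion.\qed

\subsection{Proof of Theorem \ref{T4}}

Take the objects of Lemma~\ref{L5}, and let $J=\lfloor(q-2)/h\rfloor$. We describe the columns of $n^{-1/2}Z$. Reserve $J$ disjoint sets of rows, each a copy of $\R^{1+d}\oplus\R^{m\times h}$, with the first summand in cluster~1 and $\mathsf e_{i,k}$ in cluster~$i$. Each copy carries $h$ null effects with columns $\zeta_{i,k}$. Let $\mu^{(j)}$ be $\mu$ placed in copy $j$. With two further coordinate vectors $\mathsf e,\mathsf e^*$ in cluster~1, set
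\[
n^{-1/2}z_{1,1}=(1-\rho^2)^{1/2}\mathsf e^*+\rho\,\mathsf e,\qquad n^{-1/2}z_{1,2}=\delta\,\mathsf e-J^{-1/2}\sum_j\mu^{(j)}.
\]
The remaining columns belong to effects $1,2$ in clusters $i\ge2$, or to fewer than $h$ leftover effects. Make them coordinate vectors on new rows. There are enough rows if $c_0$ is small.

The operator norm of $n^{-1/2}Z$ is bounded. Deleting the zero rows and the copies of $\R^{1+d}$ leaves a block-diagonal matrix with blocks $\varepsilon$, $1$ and one bounded $2\times2$ block of determinant $\delta(1-\rho^2)^{1/2}$. Hence (B1) holds, and so does (B2) with $\cF=\{0\}$. Clearly $\rho_1\le\rho$. By \eqref{vb}, $1-q/n-o_p(1)\le\hat v^2\le1+o_p(1)$. For small $c_0$, we thus have $|\hat v^2-1|\le\eta$ with probability tending to one.

Write $\tilde b=O\tilde c$ and $\hat t=(n/J)^{1/2}\tilde b_{1,2}$, and let $\hat\theta_1$ be the first diagonal entry of $\hat D$. We claim that
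\begin{equation}\label{break}
P(|\hat t|>\eta)\to1 .
\end{equation}
The responses $g_j$ on the copies are independent standard normal vectors. Let $R_0$ be the sum of squared responses on the zero rows. By \eqref{ridge}, $R+T(D)$ is the minimum of $\|y-Zu\|^2+u'(I_m\otimes D)^+u$ over $u\in\col(I_m\otimes D)$, and at $\hat D$ this minimum is attained by $\tilde b$. Dropping nonnegative terms gives
\[
L(\hat D)+\frac{R+T(\hat D)-R_0}{\hat v^2}\ge m\log(1+n\hat\theta_1)+\sum_j\varphi(g_j+\hat t\mu,\hat v^2).
\]
For comparison, let $D$ have $\theta_1=1$, $\theta_2=J/n$ and zero leftover variances. On copy $j$, let $n$ times its variances attain $\varphi(g_j+\mu,\hat v^2)$. Effect~2 adds $O(\log J)$ to $L(D)$. Choose $u_{i,1}=b_{i,1}$, $u_{1,2}=(J/n)^{1/2}$, the optimal coefficients on the copies, and zero elsewhere. Then
\[
L(D)+\frac{R+T(D)-R_0}{\hat v^2}\le m\log(1+n)+\sum_j\varphi(g_j+\mu,\hat v^2)+2\delta^2J+o_p(J).
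\]
On the event $|\hat t|\le\eta$, inequality \eqref{basic}, Lemma~\ref{L5} and the law of large numbers imply
\[
m\log\frac{1+n}{1+n\hat\theta_1}\ge\delta^2J-o_p(J).
\]
Passing to subsequences, we may assume that $q=o(n)$ or $q\asymp n$. In the first case the left side is $O_p(1)$ by Theorem~\ref{T1}. In the second it is at most $m\log(1+n)=o(J)$. This proves \eqref{break}. The assertion about $\hat\sigma_2^2$ follows, since $m\hat\sigma_2^2\ge\tilde b_{1,2}^2$ by \eqref{EM}.

Suppose that $\hat\sigma_1^2-m^{-1}\sum_ib_{i,1}^2=o_p\{\rho(q/n)^{1/2}\}$. Then $1/\hat\theta_1=O_p(1)$. Put $\phi=\rho\delta\tilde b_{1,2}$. Since $\|Z(\tilde b-b)\|\le\|\epsilon\|+(N\hat v^2)^{1/2}$, there is a constant $c_1>0$ with $P(|\phi|\le c_1)\to1$. The normal equations $z_{i,1}'(y_i-Z_i\tilde b_i)=\tilde b_{i,1}/\hat\theta_1$ give
\[
\tilde b_{1,1}=b_{1,1}-\phi+O_p(n^{-1/2}),\qquad \tilde b_{i,1}=b_{i,1}+O_p(n^{-1/2})\quad(i\ge2).
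\]
By \eqref{EM}, $m\hat\sigma_1^2-\sum_ib_{i,1}^2=\phi(\phi-2b_{1,1})+O_p(n^{-1/2})$. The event $|b_{1,1}|\ge c_1$ has fixed positive probability. On it, apart from an event of vanishing probability, \eqref{break} gives
\[
|\phi(\phi-2b_{1,1})|\ge c_1|\phi|\gtrsim\rho(q/n)^{1/2}.
\]
Since $q\rho^2\to\infty$, this is a contradiction.\qed

\subsection{Proof of Theorem \ref{T5}}

Here $x=c^*+e$ with $c^*=O'b^*$, and $R/N=1+\Delta+o_p(1)$. By \eqref{ridge} and \eqref{Lb}, $T(S^*)\le e'Ce+mq$ and $L(S^*)=O_p(q\ell_N)$. Both are $o_p(N)$, so \eqref{vb} gives the claim for $\hat v^2$. Then \eqref{basic} gives $T(\hat D)=O_p(q\ell_N)$. Apply \eqref{fin} with $c^*,S^*$ in place of $c,S$.\qed

\section{Proofs of Auxiliary Lemmas}\label{appC}

\subsection{Proof of Lemma \ref{L1}}

We use a standard identity of generalized least squares. If $G>0$ and the columns of $B$ form an orthonormal basis of $\col(F)^\perp$, then
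\[
G^{-1}-G^{-1}F(F'G^{-1}F)^{-1}F'G^{-1}=B(B'GB)^{-1}B'.
\]
Applied to each $F_\gamma$, it shows that the minimum in (B2) is $u'O\sN O'u$. Thus (B1) and (B2) give the bounds on $C$. Applied to $X$, it gives
\begin{equation}\label{gls}
H^{-1}-H^{-1}X(X'H^{-1}X)^{-1}X'H^{-1}=(I-P_X)(I+\bar Z\Theta\bar Z')^{-1}(I-P_X).
\end{equation}
Since $\bar Z'(I+\bar Z\Theta\bar Z')^{-1}\bar Z=K_D$, the quadratic form of \eqref{gls} in $y$ is $R+T(D)$. Formula \eqref{ridge} follows by completing the square. Profiling out $v^2$ leaves $N\log\{R+T(D)\}+L(D)$, which is continuous and tends to infinity with $\|D\|$. This proves (i) and (iii).

For (ii), let $G$ be symmetric and block diagonal. Then $\hat D+t\hat DG\hat D\in\cD$ for small $t$ of either sign. The derivative of $L+T/\hat v^2$ at $t=0$ must vanish, that is,
\[
\sum_i\tr[G\{\hat D-V_i(\hat D)\}]=\hat v^{-2}\sum_{\gamma,j}\tilde c_{\gamma,j}'G_\gamma\tilde c_{\gamma,j}.
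\]
As $G$ is arbitrary, \eqref{EM} follows.

For (iv), the derivative of $L-L_C$ in a direction $\dot D$ is $\tr\{Q(I_m\otimes\dot D)\}$, where $Q=Z'H^{-1}Z-OK_DO'$. By \eqref{gls}, $Q\ge0$ and $\rank Q\le p$. This gives monotonicity. Next,
\[
(I_m\otimes Dw)'Q(I_m\otimes Dw)=(w'Dw)(I-O_\gamma O_\gamma')+Q^*,
\]
where $Q^*=O_\gamma E_w'U_DE_wO_\gamma'-\diag_i\{w'V_i(D)w\}$. Taking traces gives the formula for the derivative. The display also shows that $\rank Q^*\le p+f_\gamma$. The bounds on $U_D$ and $V_i$ give $\|Q^*\|_F\lesssim s\nu_m^{-1/2}$. Hence
\[
|\Delta_w(D)|=|\tr Q^*|\lesssim s\{(p+f_\gamma)/\nu_m\}^{1/2}=o(s).
\]
This completes the proof.\qed

\subsection{Proof of Lemma \ref{L2}}

The second inequality follows from \eqref{chain}, because
\[
\|B_2GB_1-B_2^*GB_1^*\|_F\lesssim\|G\|_F(\|B_1-B_1^*\|+\|B_2-B_2^*\|).
\]
For the first we use Gaussian decoupling, as in \cite{Arcones}. If $g^*$ is an independent copy of $g$, then $\xi(A)=\E\{(g+g^*)'A(g-g^*)\mid g\}$. The vectors $(g\pm g^*)/\sqrt2$ are independent standard normal. By Jensen's inequality,
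\[
\big\|\sup|\xi(GB_1)|\big\|_{L^4}\le2\big\|\sup|g'GB_1g^*|\big\|_{L^4}.
\]
Given $g$, the last process is Gaussian, and its increments have standard deviation at most $\|G'g\|\,\|B_1-B_1^*\|$. Dudley's entropy bound shows that the conditional $L^4$ norm of its supremum is $\lesssim d^{1/2}\|G'g\|$. Finally, $\E\|G'g\|^4\le3\|G\|_F^4$.\qed

\subsection{Proof of Lemma \ref{L3}}

On $\cT$ we have $K_D^{-1}\asymp\Lambda_D\ge\Lambda_0\asymp W$. The null variances cancel in $K_D^{-1}-\Lambda_D$, so
\[
K_D^{-1}=\Lambda_D+\Lambda_0^{1/2}Q_D\Lambda_0^{1/2}\qquad\text{with }\|Q_D\|\lesssim1 .
\]
Define $B_D=W^{1/2}K_D\Lambda_D\Lambda_0^{-1/2}$. Then
\[
B_D=W^{1/2}\Lambda_0^{-1/2}-W^{1/2}K_D\Lambda_0^{1/2}Q_D,\qquad B_D^{-1}=(I+\Lambda_0\Lambda_D^{-1}Q_D)\Lambda_0^{1/2}W^{-1/2},
\]
and both are bounded. The matrix $a_D$ equals $\Theta-\Theta_0$ on the active coordinates. On the null coordinates it is diagonal, with entries
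\[
a_{k,j}=\nu_{k,j}\theta_k/(1+\nu_{k,j}\theta_k).
\]
Hence $a_D-a_{D^*}=\Lambda_0^{1/2}\Lambda_D^{-1}(\Theta_D-\Theta_{D^*})\Lambda_{D^*}^{-1}\Lambda_0^{1/2}$. The resolvent identity now gives
\[
A_D-A_{D^*}=W^{1/2}K_D(\Theta_D-\Theta_{D^*})K_{D^*}W^{1/2}=B_D(a_D-a_{D^*})B_{D^*}'.
\]
This proves (i).

The eigenvalues of $A_D$ are less than one and bounded below. On such a range $-\log(1-z)-z\gtrsim z^2$, so $\cK(D)\gtrsim\|a_D\|_F^2$. Also, $\cK(D)$ is twice the Kullback--Leibler divergence $\mathrm{KL}\{N(0,W)\,\|\,N(0,K_D^{-1})\}$. This cannot increase on restriction to the null coordinates $(k,1)$. There the two covariance matrices are $G$ and $G+\diag_k(\theta_k)$, for some $G\le\kappa\diag_k(\nu_{k,1}^{-1})$. Therefore
\[
\cK(D)\ge\log\det\{I+G^{-1}\diag_k(\theta_k)\}-q\ge\sum_{k\text{ null}}\log(1+\nu_{k,1}\theta_k)-q(1+\log\kappa).
\]
This proves (ii).

For (iii), it suffices by (i) to cover the matrices $a_D$. Their active parts lie in a space of bounded dimension, with Frobenius norm at most $t^{1/2}$ and bounded operator norm. They therefore satisfy both bounds.

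For the null parts, put $h_k=\sum_ja_{k,j}^2$. Every $a_{k,j}$ is nonnegative and increasing in $\theta_k$, so
\[
\sum_{k,j}(a_{k,j}-a_{k,j}^*)^2\le\sum_k|h_k-h_k^*| .
\]
The vector $(h_k)$ lies in an $\ell_1$ ball of radius $t$, which is covered by $(1+2t/\varepsilon^2)^q$ balls of radius $\varepsilon^2$. This gives the Frobenius bound.

Next put $u_k=\log(1+\nu_{k,1}\theta_k)$. Then $0\le da_{k,j}/du_k\le1$. The set $\{u\ge0:\sum_ku_k\le t\}$ is covered by at most
\[
\binom{q+\lfloor t/\varepsilon\rfloor}{q}\le\exp(q)\{1+t/(q\varepsilon)\}^q
\]
cubes of side $\varepsilon$. This gives the operator-norm bound.\qed

\subsection{Proof of Lemma \ref{L4}}

By Theorem~\ref{T1}, whose proof uses only Lemma~\ref{L1}, and by (B4), the probability that $\hat D\in\cT$ is close to one for large $\kappa_1$. We work on this event.

For $t\ge q$, the family in Lemma~\ref{L3}(iii) has Frobenius diameter $\lesssim t^{1/2}$ and operator diameter $\lesssim1$. By \eqref{chain},
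\[
\E\sup_{D\in\cT,\ \psi(D)\le t}|\xi(A_D)|\lesssim(qt)^{1/2}+q\log(2+t/q)\lesssim(qt)^{1/2}.
\]
Dividing by $q^{1/4}t^{3/4}$ and summing over $t=2^lq$ gives
\begin{equation}\label{peel}
\sup_{D\in\cT}\frac{|\xi(A_D)|}{q^{1/4}\{q+\psi(D)\}^{3/4}}=O_p(1).
\end{equation}

By Lemma~\ref{L1}(iv), $L-L_C$ is nondecreasing in the null variances, and its gradient in the active blocks is $O(1+s)=O(m^{1/2})$ on $\cT$. Since $m^{1/2}\|D_\gamma-D_{0,\gamma}\|_F\lesssim\|a_D\|_F$ for active $\gamma$,
\[
L(D)-L(D_0)\ge-\log\det(I-A_D)-O(\|a_D\|_F).
\]
Write $t=q+\psi(\hat D)$, $\hat\xi=\xi(A_{\hat D})$ and $G=g'A_{\hat D}g=T(D_0)-T(\hat D)$. Taking $D=D_0$ in \eqref{basic} gives
\[
\cK(\hat D)\le\hat\xi+G(\hat v^{-2}-1)+O(t^{1/2}).
\]
Since $N\hat v^2=\mathcal X-G$ and $\hat v^2\xrightarrow{p}1$, we have $|\hat v^{-2}-1|=O_p(m^{-1/2}+|G|/N)$. Moreover,
\[
|G|\lesssim(mqt)^{1/2}+|\hat\xi|,\qquad|\hat\xi|\lesssim\|g\|^2+mq=o_p(N),\qquad mq=o(N).
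\]
Hence $|G(\hat v^{-2}-1)|=O_p\{(qt)^{1/2}+|\hat\xi|\}+o_p(t)$. Lemma~\ref{L3}(ii) and \eqref{peel} now give $t\le O_p(q^{1/4}t^{3/4})+o_p(t)$. Thus $t=O_p(q)$, and consequently $G=O_p(m^{1/2}q)$.\qed

\subsection{Proof of Lemma \ref{L5}}

Let $u_1,\dots,u_h$ be a $d^{-1/2}$-net of the unit sphere of $\R^d$. Put $\zeta_k=(1,u_k')'$ and $\mu=(d^{1/2},0,\dots,0)'$. For $z=(z_0,z_1')'\in\R^{1+d}$, define
\[
G_\vartheta=I+\sum_k\vartheta_k\zeta_k\zeta_k',\qquad\varphi_0(z)=\min_{\vartheta\ge0}\{\log\det G_\vartheta+z'G_\vartheta^{-1}z\}.
\]
We first show that $\E\varphi_0(g)>\E\varphi_0(g+\mu)$ for large $d$, where $g=(g_0,g_1')'$ is standard normal.

Let $G^*$ be the Schur complement of the first diagonal entry $1+\sum_k\vartheta_k$ of $G_\vartheta$, and let $\lambda=\|G^*\|$. Then $I\le G^*\le(1+\sum_k\vartheta_k)I$, so $\det G_\vartheta\ge\lambda^2$. The regression vector $\sum_k\vartheta_ku_k/(1+\sum_k\vartheta_k)$ has norm at most one. Hence $z'G_\vartheta^{-1}z\ge\varrho^2/\lambda$, where $\varrho=(\|z_1\|-|z_0|)_+$. Minimizing over $\lambda\ge1$ gives $\varphi_0(z)\ge2\log_+(\varrho^2/2)$. For $z=g$ we have $\varrho^2/d\to1$ in probability, so
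\[
\E\varphi_0(g)\ge\{2-o(1)\}\log d\qquad(d\to\infty).
\]
For $z=g+\mu$, choose $u_k$ within $d^{-1/2}$ of $g_1/\|g_1\|$. Set $\vartheta_k=d$ and the other coordinates to zero. Use the coefficient $\|g_1\|$ for $\zeta_k$ in the variational formula for the quadratic form. This gives
\[
\varphi_0(g+\mu)\le\log(1+2d)+(g_0+d^{1/2}-\|g_1\|)^2+2\|g_1\|^2/d .
\]
Thus $\E\varphi_0(g+\mu)\le\log(1+2d)+5$, and we may fix $d$ so that the strict inequality holds.

Now consider $\varphi$. We have $0\le\varphi(z,v^2)\le\|z\|^2/v^2$ and $\log\det H_\vartheta\ge\log(1+\sum_k\vartheta_k)$. Minimizers are therefore locally bounded, uniformly in $\varepsilon$, and $\varphi$ is jointly continuous in $(z,v^2,\varepsilon)$, including at $\varepsilon=0$. At $\varepsilon=0$ and $v^2=1$, it equals $\varphi_0$ of the first component of $z$ plus the squared norm of the second. By dominated convergence, the difference of the two expectations in the lemma tends to $\E\varphi_0(g)-\E\varphi_0(g+\mu)>0$ as $\varepsilon,\eta\to0$. Choose $\varepsilon$, $\eta$ and then $\delta$ small enough.\qed

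\end{document}
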